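# A degree-corrected sampler for dense graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graphs with a prescribed degree sequence can be generated exactly uniformly in linear time when the degrees are small. For dense graphs with heterogeneous degrees, the available guarantees are polynomials of high degree. We give an exactly uniform sampler with expected cost $O(n^2(\log n)^a)$, for an absolute constant $a$, for every tame degree sequence on $n$ vertices. This is the class of dense sequences studied by Barvinok and Hartigan and by Chatterjee, Diaconis and Sly. The bound is optimal up to the logarithmic factor, because the output has order $n^2$ edges. The sampler completes one vertex at a time. Each remaining vertex carries a time-varying degree parameter, which is refitted to the residual degrees after every step. An entrywise approximation to the inverse Jacobian of the fitting equations controls the error of a step, and a multiscale rejection scheme removes the accumulated error exactly. Applications to exact conditional tests and to counting are given.

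## 1 Introduction

Degree heterogeneity can imitate many features of a network, including clustering and homophily. A standard safeguard is to compare the observed network with graphs drawn uniformly from those having the same degrees. Generating such graphs is also a classical algorithmic problem; see Greenhill (2021) for a review. The goal is an exactly uniform output in time proportional to the number of edges.

For sparse graphs, the main tool is switching. McKay and Wormald (1990) gave a polynomial-time exact sampler for $d_{\max}^4=O(M)$, where $d_{\max}$ is the largest degree and $M$ is the number of edges. Gao and Wormald (2017) reached $d$-regular graphs with $d=o(\sqrt n)$. Arman et al. (2021) lowered the expected costs in these two ranges to $O(M)$ and $O(nd+d^4)$. These methods repair the loops and multiple edges of a random pairing, and they do not apply when degrees are proportional to $n$.

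Markov chains cover dense graphs at a much higher cost (Jerrum and Sinclair, 1990; Cooper et al., 2007; see also Robertson, 2026). Recently, OpenAI (2026) proved that the switch chain mixes in at most $2n^8$ steps for every graphical sequence, and gave an exact sampler with polynomial expected cost. Göbel et al. (2024) convert a rapidly mixing chain into an exact sampler. Their bound is the relaxation time multiplied by the logarithm of the number of states, and the latter alone is of order $n^2$ for dense graphs.

A third approach builds the graph sequentially and attaches an importance weight to it (Chen et al., 2005; Blitzstein and Diaconis, 2011; Zhang and Chen, 2013). Closest to our construction, Glasserman and Lelo de Larrea (2023) update a maximum entropy distribution as sampling proceeds. Efficiency has been proved for sparse sequences (Blanchet, 2009; Bayati et al., 2010), while Bezáková et al. (2012) showed that natural proposals can need exponentially many trials. To our knowledge, no nearly linear time bound, for exact or approximate sampling, has been obtained for dense sequences whose degrees differ by order $n$.

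We settle this problem for tame sequences. The main idea comes from the degree-corrected Cox model of Chen et al. (2023). There, every node has its own time-varying parameter, the parameters are determined at each time by estimating equations, and the growing system is controlled in the maximum norm through an explicit approximation to its inverse Jacobian. We apply this idea to the process that generates the graph, with time measured by the number of unfinished vertices.

The paper makes three contributions. First, we show that refitting the degree parameters produces a one-step likelihood ratio that is bounded for every outcome and has variance $O(1/m)$ when $m$ vertices remain. Second, we turn this estimate into an exactly uniform sampler with a recursion whose branching does not depend on the ratio between successive scales. Third, we implement each step in nearly linear time, which gives the total bound $O(n^2(\log n)^a)$.

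Several other ingredients are borrowed. We use the enumeration theorem of Barvinok and Hartigan (2013), and the approximate inverse goes back, for undirected graphs, to Yan and Xu (2013). Conditional Bernoulli proposals were used by Chen et al. (2005). Averaging over orderings for a fixed target graph appears in Bayati et al. (2010). Replacing a normalizing constant by an unbiased estimate is the pseudo-marginal principle (Andrieu and Roberts, 2009). We multiply unknown probabilities by constants using a Bernoulli factory (Keane and O'Brien, 1994; Huber, 2016).

Section 2 defines the proposals and Section 3 describes the sampler. Section 4 states the theorems, Section 5 gives two applications, and Section 6 discusses limitations. The proofs are in the supplementary material.

## 2 Degree-corrected proposals

Graphs are simple and labelled. Write $[n]=\{1,\dots,n\}$. For an integer vector $y$, let $\mathcal G(y)$ be the set of graphs with degree sequence $y$, and let $g(y)=|\mathcal G(y)|$. Put $\psi(x)=\log(1+e^x)$ and $\phi(x)=\psi'(x)=e^x/(1+e^x)$.

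Consider a set $I$ of $m\ge3$ vertices. In the $\beta$-model with parameter $\beta\in\mathbb R^I$, each pair $\{i,j\}$ is an edge independently with probability $\phi(\beta_i+\beta_j)$. We fit the model to $y\in\mathbb R^I$ through the estimating equations
$$
F_i(\beta):=\sum_{j\ne i}\phi(\beta_i+\beta_j)=y_i,\qquad i\in I. \tag{1}
$$
The Jacobian $V(\beta)$ of $F$ has off-diagonal entries $\phi'(\beta_i+\beta_j)$ and diagonal entries
$$
v_i(\beta)=\sum_{j\ne i}\phi'(\beta_i+\beta_j).
$$
It is positive definite, so (1) has at most one solution, denoted by $\beta(y)$. We call $y$ *$b$-tame* if this solution exists and $\|\beta(y)\|_\infty\le b$. For a tame vector, define
$$
H(y)=\min_{\beta}\Big\{\sum_{i<j}\psi(\beta_i+\beta_j)-\beta^\top y\Big\},\qquad
U(y)=e^{H(y)}\prod_{i\in I}\{2\pi v_i(\beta(y))\}^{-1/2}. \tag{2}
$$
The minimum is attained at $\beta(y)$, and $H(y)$ is the entropy of the fitted model.

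Fix $b\ge1$. Lemma 3 below provides integers $\kappa$ and $K$, depending only on $b$, such that
$$
\kappa^{-1}U(y)\le g(y)\le\kappa U(y) \tag{3}
$$
for every $(b+3)$-tame integer vector with even sum and length at least $K$. Thus $U$ is a proxy for the number of ways to complete a partial graph.

We now describe one step. Let $y$ be a tame integer vector of residual degrees, let $\beta=\beta(y)$, and let $u\in I$ be the next vertex. For $j\in J=I\setminus\{u\}$, put $p_j=\phi(\beta_u+\beta_j)$ and take independent $X_j\sim\mathrm{Bernoulli}(p_j)$. Write $|X|=\sum_jX_j$. By (1), $E|X|=y_u$ exactly.

If $u$ is joined to a set $S\subset J$ of size $y_u$, the new residual vector is $y^S=(y_j-1_S(j))_{j\in J}$. Define
$$
q(S)=P(X=1_S\mid |X|=y_u),\qquad f(S)=\frac{U(y^S)}{U(y)\,q(S)},\qquad \tilde q(S)=\frac{q(S)f(S)}{E_qf}. \tag{4}
$$
The law $q$ is the degree-corrected proposal. The law $\tilde q$ is proportional to $U(y^S)$. Theorem 1 shows that $f$ is well defined and bounded by a constant $C_1$. We can therefore sample from $\tilde q$ by drawing from $q$ and accepting with probability $f/C_1$.

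## 3 Sequential estimating equation approach

Repeated use of $\tilde q$ gives a partial graph whose probability involves the unknown normalizers $E_qf$. We cancel them with independent auxiliary draws. This loses a constant factor each time the number of vertices falls by a constant factor. We recover the loss by amplification, so that it does not compound across scales.

**Amplification.** Suppose that a procedure $\mathcal P$ returns each object $x$ with probability $\mu(x)$ and otherwise fails. Let $\Gamma\ge2$ be an integer with $\Gamma\sum_x\mu(x)\le1/4$. Lemma 5 constructs a procedure $\mathsf{Amplify}(\mathcal P,\Gamma)$ that returns each $x$ with probability exactly $\Gamma\mu(x)$. It makes at most $C_2\Gamma$ calls to $\mathcal P$ on average, where $C_2$ is an absolute constant.

**Constants.** The constants $\kappa$, $K$, $C_1$ and $C_2$ are fixed first. We then choose, in this order:

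- an integer $R\ge2$ with $R^2\ge64C_2\kappa^2$;
- a multiple $A$ of $8\kappa^2$ with $A\ge16R^{C_1}$;
- an integer $K_0\ge RK$ large enough for Lemma 6.

All of them depend only on $b$. An integer vector $d$ of length $k\ge K$ is *admissible* if it has even sum and is $(b+k^{-1/5})$-tame.

**Balanced orders.** Let $d$ be admissible with $k>K_0$, and put $\ell=\lceil k/R\rceil$. Order the vertices as $u_k,\dots,u_1$ and let $I_m=\{u_1,\dots,u_m\}$. Let $d^{(m)}$ be the residual degree vector on $I_m$ after $u_k,\dots,u_{m+1}$ have been completed. Level $m$ is *balanced* if
$$
\Big|d_i^{(m)}-\frac{m-1}{k-1}d_i\Big|\le m^{3/4}\quad\text{for all }i\in I_m, \tag{5}
$$
$$
\Big|\#\{j\in I_m:d_j>x\}-\frac mk\#\{j\in I_k:d_j>x\}\Big|\le m^{3/4}\quad\text{for }x=0,\dots,k-1. \tag{6}
$$
Both conditions can be checked in integer arithmetic, and level $k$ is always balanced. We write $q_m$, $f_m$ and $\tilde q_m$ for the quantities in (4) with $y=d^{(m)}$ and $u=u_m$.

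> **Algorithm 1: $\mathsf{Block}(d)$**
>
> **Step 1.** Draw a uniformly random order $u_k,\dots,u_1$.
>
> **Step 2.** For $m=k,\dots,\ell+1$, solve (1) with $y=d^{(m)}$. Draw $S_m\sim\tilde q_m$ and, independently, $S_m'\sim q_m$. Join $u_m$ to $S_m$ and form $d^{(m-1)}$. Fail if level $m-1$ is not balanced.
>
> **Step 3.** Put $W=\prod_{m=\ell+1}^kf_m(S_m')$. With probability $\min(1,W/A)$, return $\omega=(u_k,\dots,u_1;S_k,\dots,S_{\ell+1})$. Otherwise fail.

The balance checks and the truncation in Step 3 favour some graphs over others. The next procedure measures this effect for a completed graph.

> **Algorithm 2: $\mathsf{Test}(G)$, for $G\in\mathcal G(d)$**
>
> **Step 1.** Draw a uniformly random order, and let $d^{(m)}$ be the degree sequence of the induced subgraph $G[I_m]$. Return 0 unless all levels $\ell,\dots,k$ are balanced.
>
> **Step 2.** Draw independent $S_m'\sim\tilde q_m$ and put $W=\prod_{m=\ell+1}^kf_m(S_m')$. Return 1 with probability $\min(1,A/W)$, and 0 otherwise.

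Let $\theta(G)$ be the probability that $\mathsf{Test}(G)$ returns 1. We shall prove that $\theta(G)\ge7/8$ for every $G$. Lemma 5 then yields a coin of probability $1/\{2\theta(G)\}$ from a bounded expected number of tests.

> **Algorithm 3: $\mathsf{Sample}(d)$, for admissible $d$ of length $k$**
>
> If $k\le K_0$, list $\mathcal G(d)$. Return a uniform member with probability $g(d)/\{4\kappa U(d)\}$, and otherwise fail.
>
> If $k>K_0$, run $\mathsf{Amplify}(\mathsf{Round}(d),8\kappa^2)$. Here $\mathsf{Round}(d)$ consists of the following steps and fails if any of them fails.
>
> **Step 1.** Obtain $\omega$ from $\mathsf{Amplify}(\mathsf{Block}(d),A/(4\kappa^2))$.
>
> **Step 2.** Obtain $G'$ from $\mathsf{Sample}(d^{(\ell)})$. Let $G$ be the union of $G'$ and the edges in $\omega$.
>
> **Step 3.** Return $G$ with probability $1/\{2\theta(G)\}$.

To generate a graph, repeat $\mathsf{Sample}(d)$ until it succeeds. Inputs of length less than $K$ are handled by listing their realizations.

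## 4 Theoretical properties

We work on a random access machine with fair random bits and count bit operations. Exact real arithmetic is not assumed. The input $d=(d_1,\dots,d_n)$ satisfies two conditions.

**Condition 1.** The vector $d$ is the degree sequence of a graph on $[n]$.

**Condition 2.** The vector $d$ is $b$-tame, where $b$ is fixed.

Condition 2 is equivalent, up to the value of the constant, to the tameness condition of Barvinok and Hartigan (2013), which keeps the fitted edge probabilities away from 0 and 1. It allows degrees that differ by order $n$. For example, their Theorem 2.1 shows that for large $n$ it holds whenever $0.25<d_i/(n-1)<0.74$ for all $i$. Lemma 4.1 of Chatterjee et al. (2011) shows that it holds when the normalized degrees stay away from 0 and 1 and the Erdős–Gallai inequalities for sets of linear size have slack of order $n^2$.

The first theorem controls a single step.

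**Theorem 1.** *There are constants $K$ and $C_1$, depending only on $b$, with the following property. Let $y$ be a $(b+2)$-tame integer vector of length $m>K$, and let $u$ be any vertex. Then every $y^S$ is $(b+3)$-tame, and*
$$
\max_Sf(S)\le C_1,\qquad E_qf\ge\frac12,\qquad \frac{E_qf^2}{E_qf}\le1+\frac{C_1}{m}. \tag{7}
$$

**Remark 1.** The first bound covers every neighbourhood $S$, however unlikely. This matters because an exact sampler must give the correct probability to highly structured graphs as well. The last bound holds because the parameters have just been refitted, so that the proposal is centred exactly at the required degree.

The second theorem gives exactness.

**Theorem 2.** *For every admissible $d$ and every $G\in\mathcal G(d)$,*
$$
P\{\mathsf{Sample}(d)\text{ returns }G\}=\frac1{4\kappa U(d)}. \tag{8}
$$
*No other graph is returned, and the probability of success is at least $1/(4\kappa^2)$.*

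Our main result combines this with a bound on the cost.

**Theorem 3.** *Under Conditions 1 and 2, the algorithm of Section 3 returns an exactly uniform member of $\mathcal G(d)$. Its expected number of bit operations is $O(n^2(\log n)^a)$, where $a$ is an absolute constant and the implied constant depends only on $b$.*

**Remark 2.** A $b$-tame sequence has $d_i\ge(n-1)\phi(-2b)$ for all $i$. Writing the output therefore takes order $n^2$ time, and Theorem 3 is optimal up to the logarithmic factor.

**Remark 3.** Only the constant-factor estimate (3) is needed. The loss $A$ in a block grows with $R$, but it is recovered before the recursive call is made. The expected number of recursive calls is then at most $8C_2\kappa^2$, whatever the value of $R$. Choosing $R$ large makes the top scale dominate the cost.

## 5 Hypothesis testing and counting

### 5.1 Exact conditional tests

Suppose that we observe a graph $G_0$ and wish to test whether it follows a $\beta$-model. Under this hypothesis, $G_0$ is uniform on $\mathcal G(d)$ given its degree sequence $d$. If $d$ is $b$-tame, draw independent graphs $G_1,\dots,G_N$ with our algorithm. The graphs $G_0,\dots,G_N$ are conditionally exchangeable. Hence, for any statistic $T$,
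$$
\hat p=\frac{1+\#\{r\ge1:T(G_r)\ge T(G_0)\}}{N+1}
$$
satisfies $P(\hat p\le\alpha\mid d)\le\alpha$. The draws cost $O(Nn^2(\log n)^a)$ in expectation. If the true parameter satisfies $\|\beta^*\|_\infty\le b-1$, then Hoeffding's inequality and Lemma 2 show that $d$ is $b$-tame with probability tending to one.

### 5.2 Estimating the number of graphs

Run $\mathsf{Sample}(d)$ independently $N$ times, and multiply the proportion of successes by $4\kappa U(d)$. By (8), the result is unbiased for $g(d)$, with relative variance at most $4\kappa^2/N$. Thus, for any $\varepsilon\in(0,1)$, relative error $\varepsilon$ is achieved with probability at least $3/4$ at expected cost $O(\varepsilon^{-2}n^2(\log n)^a)$.

## 6 Discussions

We have shown that dense graphs with any tame degree sequence can be generated exactly uniformly in nearly linear time. The degree parameters serve as a computational device: refitting them keeps each step within a bounded factor of its target.

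The result has limitations. The constants depend on $b$ and are inherited in part from an asymptotic enumeration theorem. We have not evaluated them or run numerical experiments, and we make no claim about speed at moderate $n$. Sparse sequences and sequences near the boundary of the degree polytope are not covered. Extensions to directed graphs, binary contingency tables and models with pairwise covariates would require the corresponding versions of (3) and Theorem 1. It also remains open whether the logarithmic factor can be removed for general tame sequences.

---

# Supplementary Material

## A Preliminaries

Positive constants $c$ and $C$, and those in $O(\cdot)$, depend only on $b$ and may change between occurrences. Lemmas 1–4 concern vectors of length $m\ge K$, where $K$ is sufficiently large in terms of $b$. For a matrix, $\|\cdot\|_{\max}$ is the largest absolute entry, $\|\cdot\|_\infty$ is the largest absolute row sum, and $\|\cdot\|_F$ is the Frobenius norm.

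Part (ii) of the first lemma is a version of the approximation of Yan and Xu (2013).

**Lemma 1.** *Let $\|\beta\|_\infty\le b+3$, $V=V(\beta)$ and $\Delta=\mathrm{diag}\{v_i(\beta)\}$. Then:*

*(i) $cm\le v_i\le m/4$, and the eigenvalues of $V$ lie in $[cm,m/2]$;*

*(ii) $\|V^{-1}-\Delta^{-1}\|_{\max}\le C/m^2$, and hence $\|V^{-1}\|_\infty\le C/m$;*

*(iii) $c\le\det V/\det\Delta\le C$.*

*Proof.* The off-diagonal entries $V_{ij}$ lie in $[c,1/4]$, and $x^\top Vx=\sum_{i<j}V_{ij}(x_i+x_j)^2$. Since
$$
\sum_{i<j}(x_i+x_j)^2=(m-2)\|x\|_2^2+\Big(\sum_ix_i\Big)^2,
$$
part (i) follows.

Put $N=V-\Delta$. Then
$$
V^{-1}=\Delta^{-1}-\Delta^{-1}N\Delta^{-1}+\Delta^{-1}NV^{-1}N\Delta^{-1}.
$$
The columns of $N$ have Euclidean norm at most $\sqrt m$. By (i), the entries of $NV^{-1}N$ are therefore $O(1)$. This proves (ii).

Let $\lambda_i$ be the eigenvalues of $\Delta^{-1/2}N\Delta^{-1/2}$. This matrix has zero trace and entries $O(1/m)$, so $\sum_i\lambda_i=0$ and $\sum_i\lambda_i^2=O(1)$. By (i), $c\le1+\lambda_i\le C$. Hence $\sum_i\log(1+\lambda_i)=O(1)$, which is (iii). ∎

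The next lemma is a continuous form of the Newton argument in the maximum norm.

**Lemma 2.** *Let $\|\beta\|_\infty\le b+2$ and $\|z\|_\infty\le3m^{3/4}$. For $t\in[0,1]$, the vector $F(\beta)+tz$ is $(b+3)$-tame. Its parameter $\beta_t$ satisfies*
$$
\frac{d\beta_t}{dt}=V(\beta_t)^{-1}z,\qquad\|\beta_t-\beta\|_\infty\le\frac{C\|z\|_\infty}{m}.
$$

*Proof.* Solve the differential equation from $\beta_0=\beta$. While $\|\beta_t\|_\infty\le b+3$, Lemma 1 bounds its speed in the maximum norm by $C\|z\|_\infty/m\le3Cm^{-1/4}<1$. The solution therefore stays in this cube up to time 1. Along it, $dF(\beta_t)/dt=z$. ∎

**Lemma 3.** *There is an integer $\kappa$, depending only on $b$, such that (3) holds for all $(b+3)$-tame integer vectors with even sum and length $m\ge K$.*

*Proof.* We use Theorem 1.4 of Barvinok and Hartigan (2013) and the bound accompanying it. Suppose that $y$ has even sum and that all entries of its maximum entropy matrix lie in $[\delta,1-\delta]$. Their result states that
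$$
g(y)=\frac{2e^{H(y)}}{(2\pi)^{m/2}\sqrt{\det V(\beta(y))}}\;\mathcal E(y)\,\{1+o(1)\}
$$
uniformly as $m\to\infty$. Here the Edgeworth factor $\mathcal E(y)$ lies between two positive constants depending only on $\delta$.

The maximum entropy matrix has entries $\phi(\beta_i(y)+\beta_j(y))$, so we may take $\delta=\phi(-2b-6)$. Now apply Lemma 1(iii). ∎

**Lemma 4.** *Let $X_1,\dots,X_m$ be independent Bernoulli variables with means in $[\phi(-2b-6),\phi(2b+6)]$, and put $\sigma^2=\mathrm{Var}|X|$. For every integer $r$ within distance 2 of $E|X|$,*
$$
P(|X|=r)=(2\pi\sigma^2)^{-1/2}\{1+O(1/m)\}.
$$

*Proof.* The probability equals $(2\pi)^{-1}\int_{-\pi}^{\pi}\chi(t)\,dt$, where $\chi(t)=Ee^{\mathrm it(|X|-r)}$. We have $|\chi(t)|\le e^{-cmt^2}$, so the range $|t|>m^{-1/3}$ is negligible. In the remaining range, Taylor expansion of $\log\chi$ gives
$$
\chi(t)=e^{-\sigma^2t^2/2}\{1+\mathrm i\lambda_1t+\mathrm i\lambda_3t^3+O(t^2+mt^4+m^2t^6)\},
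$$
with real constants $\lambda_1=O(1)$ and $\lambda_3=O(m)$. The odd terms integrate to zero. Since $\sigma^2$ is of order $m$, the remainder integrates to $O(m^{-3/2})$. ∎

Part (i) of the next lemma is the factory of Huber (2016) with a simpler tuning. We include the proof to account for its cost.

**Lemma 5.** *Let $\Gamma\ge2$ be an integer. There is an absolute constant $C_2$ for which the following hold.*

*(i) From a coin of unknown probability $p\le1/(4\Gamma)$, one can produce a coin of probability $\Gamma p$ using at most $(C_2-1)\Gamma$ flips on average.*

*(ii) The procedure $\mathsf{Amplify}$ of Section 3 exists.*

*(iii) From a coin of unknown probability $\theta\ge7/8$, one can produce a coin of probability $1/(2\theta)$ using at most $2C_2$ flips on average.*

*In each case, the expected additional work is bounded in terms of $\Gamma$ alone.*

*Proof.* For $r\ge0$, put
$$
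c_r=\Gamma\frac{2r+1}{r+1},\qquad N_r=(r+1)(2r+3).
$$
Then $c_r\ge2$, $c_rp\le1/2$ and $c_r/c_{r+1}=1-1/N_r$.

Start in stage $r=0$ with a counter $j=1$. While $0<j<N_r$, flip the coin. On heads, replace $j$ by $j-1$. On tails, replace $j$ by $j-1+L$, where
$$
P(L=l)=(1-1/c_r)\,c_r^{-(l-1)},\qquad l\ge1.
$$
If $j=0$, output 1. If $j\ge N_r$, pass to stage $r+1$ with probability $(c_r/c_{r+1})^j$, and otherwise output 0.

The identity $p+(1-p)E(c_rp)^L=c_rp$ shows that $(c_rp)^j$, set to zero when the output is 0, is a bounded martingale. The counter has drift $(1-c_rp)/(c_r-1)\ge1/(4\Gamma)$. Its expected overshoot above $N_r$ is at most 2, by the memoryless property of $L$. Hence stage $r$ uses at most $4\Gamma(N_r+2)$ flips on average, and it is reached with probability at most $e^{-r}$. The procedure thus stops after $O(\Gamma)$ flips on average. By optional stopping, it outputs 1 with probability $\Gamma p$.

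The auxiliary choices in stage $r$ can be made with rational coins. Their expected cost is polynomial in $\Gamma$ and $r+1$, which is summable against $e^{-r}$. This proves (i).

For (ii), let $p=\sum_x\mu(x)$ and treat a success of $\mathcal P$ as heads. Use (i) to flip a coin of probability $\Gamma p$. On heads, make fresh calls to $\mathcal P$ until one succeeds, and return its output. The probability of returning $x$ is $\Gamma p\cdot\mu(x)/p=\Gamma\mu(x)$. The second phase uses at most $\Gamma$ calls on average.

For (iii), draw $L$ with $P(L=l)=2^{-l-1}$ for $l\ge0$. Use (i) to flip $L$ independent coins of probability $2(1-\theta)$, and output 1 if all are heads. This has probability $\sum_{l\ge0}2^{-l-1}\{2(1-\theta)\}^l=1/(2\theta)$. Since $EL=1$, the bound on the number of flips follows. ∎

## B Proofs of Theorems 1–3

### B.1 Proof of Theorem 1

Write $\beta=\beta(y)$, and let $\beta_0$ be its restriction to $J$. Define $y_0=F(\beta_0)$, where $F$ is now taken on the vertex set $J$. By (1), $y_{0,j}=y_j-p_j$. Put $\xi=1_S-p$. Then
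$$
y^S=y_0-\xi,\qquad\sum_j\xi_j=0,\qquad\|\xi\|_\infty\le1.
$$
By Lemma 2, the vectors $y_0-t\xi$ are $(b+3)$-tame for $t\in[0,1]$. Their parameters satisfy $\|\beta_t-\beta_0\|_\infty\le C/m$. Write $V_t=V(\beta_t)$. We proceed in three steps.

*Step 1. An exact expression for $f$.* Let $h$ be the binary entropy function. As $H$ is the entropy of the fitted model,
$$
H(y)=H(y_0)+\sum_jh(p_j).
$$
Using $\sum_j\xi_j=0$, we also have
$$
\log P(X=1_S)=\sum_j(\beta_u+\beta_j)\xi_j-\sum_jh(p_j)=\beta_0^\top\xi-\sum_jh(p_j).
$$
The gradient of $H$ is $-\beta(\cdot)$ and its Hessian is $-V^{-1}$. Taylor's formula therefore gives
$$
H(y^S)=H(y_0)+\beta_0^\top\xi-Q,\qquad Q=\int_0^1(1-t)\,\xi^\top V_t^{-1}\xi\,dt.
$$
Substituting these three identities into (2) and (4) yields
$$
f(S)=\{2\pi v_u(\beta)\}^{1/2}P(|X|=y_u)\;e^{-Q}\prod_{j\in J}\Big\{\frac{v_j(\beta)}{v_j(\beta_1)}\Big\}^{1/2}. \tag{B.1}
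$$
Here $v_j(\beta)$ is computed on $I$ and $v_j(\beta_1)$ on $J$.

*Step 2. Expansion of $\log f$.* Since $E|X|=y_u$ and $\mathrm{Var}|X|=v_u(\beta)$, Lemma 4 shows that the product of the first two factors in (B.1) is $1+O(1/m)$.

The off-diagonal entries of $V_t-V_0$ are $O(1/m)$, so $\|V_t-V_0\|_\infty=O(1)$. By Lemma 1,
$$
\|V_t^{-1}-V_0^{-1}\|_\infty=\|V_t^{-1}(V_0-V_t)V_0^{-1}\|_\infty=O(m^{-2}).
$$
It follows that
$$
Q=\tfrac12\xi^\top V_0^{-1}\xi+O(m^{-1}),\qquad\|\beta_1-\beta_0+V_0^{-1}\xi\|_\infty=O(m^{-2}). \tag{B.2}
$$
Put $v_j^0=v_j(\beta_0)$ and $\Omega=V_0^{-1}-\mathrm{diag}(1/v_j^0)$, so that $\|\Omega\|_{\max}=O(m^{-2})$. The identity $\xi_j^2=p_j(1-p_j)+(1-2p_j)\xi_j$ gives
$$
Q=\frac12\sum_j\frac{p_j(1-p_j)}{v_j^0}+\frac12\sum_j\frac{(1-2p_j)\xi_j}{v_j^0}+\frac12\xi^\top\Omega\xi+O(m^{-1}). \tag{B.3}
$$
Since $v_j(\beta)=v_j^0+p_j(1-p_j)$,
$$
\sum_j\log\frac{v_j(\beta)}{v_j^0}=\sum_j\frac{p_j(1-p_j)}{v_j^0}+O(m^{-1}). \tag{B.4}
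$$

Next let $w$ be the gradient of $\sum_{j\in J}\log v_j(\cdot)$ at $\beta_0$. Its entries are
$$
w_l=\sum_{j\in J\setminus\{l\}}\phi''(\beta_j+\beta_l)\Big(\frac1{v_j^0}+\frac1{v_l^0}\Big)=O(1).
$$
Because $\|\beta_1-\beta_0\|_\infty=O(1/m)$, each $\log v_j(\beta_1)$ differs from its first-order expansion at $\beta_0$ by $O(m^{-2})$. Together with (B.2), this gives
$$
\sum_j\log\frac{v_j(\beta_1)}{v_j^0}=-w^\top V_0^{-1}\xi+O(m^{-1}). \tag{B.5}
$$

Insert (B.3)–(B.5) into (B.1). The sums of $p_j(1-p_j)/v_j^0$ cancel, and we obtain, uniformly in $S$,
$$
\log f(S)=Y+O(m^{-1}),\qquad Y=\zeta^\top\xi-\tfrac12\xi^\top\Omega\xi, \tag{B.6}
$$
where
$$
\zeta_j=\frac12(V_0^{-1}w)_j-\frac{1-2p_j}{2v_j^0}=O(1/m).
$$
Neither $\zeta$ nor $\Omega$ depends on $S$. Their entrywise bounds show that $|Y|\le C$ for every $S$, so $f$ is bounded.

*Step 3. Moments under $q$.* For distinct $i,j\in J$,
$$
E_qX_j=p_j\frac{P(|X|-X_j=y_u-1)}{P(|X|=y_u)},\qquad
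E_qX_iX_j=p_ip_j\frac{P(|X|-X_i-X_j=y_u-2)}{P(|X|=y_u)}.
$$
In each probability, the required value is within 2 of the mean. The variances differ by $O(1)$. Lemma 4 therefore shows that both ratios are $1+O(1/m)$. Hence
$$
E_q\xi_j=O(1/m),\qquad E_q\xi_i\xi_j=O(1/m)\quad(i\ne j).
$$
In particular, the matrix $E_q\xi\xi^\top$ has bounded operator norm. These bounds give $E_qY=O(1/m)$ and
$$
E_q(\zeta^\top\xi)^2\le C\|\zeta\|_2^2=O(1/m),
$$
$$
E_q(\xi^\top\Omega\xi)^2\le m\,E_q\|\Omega\xi\|_2^2\le Cm\|\Omega\|_F^2=O(1/m).
$$
Thus $E_qY^2=O(1/m)$. Since $Y$ is bounded, $e^{rY}=1+rY+O(Y^2)$ for $r=1,2$. By (B.6), both $E_qf$ and $E_qf^2$ equal $1+O(1/m)$, which proves (7). ∎

### B.2 Proof of Theorem 2

We first show that tameness is preserved at balanced levels and that the test usually succeeds.

**Lemma 6.** *If $K_0$ is sufficiently large, the following hold for every admissible $d$ of length $k>K_0$.*

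*(i) If level $m\in[\ell,k]$ is balanced, then $d^{(m)}$ is $(b+2)$-tame. If level $\ell$ is balanced, then $d^{(\ell)}$ is admissible.*

*(ii) $\theta(G)\ge7/8$ for every $G\in\mathcal G(d)$.*

*Proof.* Let $\beta=\beta(d)$. By (1),
$$
d_j-d_l=\sum_{i\ne j,l}\{\phi(\beta_j+\beta_i)-\phi(\beta_l+\beta_i)\},
$$
so $\beta_j$ is an increasing function of $d_j$. For fixed $i$, the number $\phi(\beta_i+\beta_j)$ is therefore a nondecreasing function of $d_j$ with values in $[0,1]$. Write this function as a constant plus a nonnegative combination of the indicators $1\{d_j>x\}$, with total weight at most 1. Then (6) gives
$$
\Big|\sum_{j\in I_m}\phi(\beta_i+\beta_j)-\frac mk\{d_i+\phi(2\beta_i)\}\Big|\le m^{3/4}.
$$
Combining this with (5), we find that for $i\in I_m$,
$$
\Big|d_i^{(m)}-\sum_{j\in I_m\setminus\{i\}}\phi(\beta_i+\beta_j)\Big|\le2m^{3/4}+2\le3m^{3/4}.
$$
Lemma 2, applied to the restriction of $\beta$ to $I_m$, yields
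$$
\|\beta(d^{(m)})\|_\infty\le b+k^{-1/5}+Cm^{-1/4}.
$$
For large $K_0$, this is at most $b+2$. Since $k/R\le\ell\le2k/3$, it is also at most $b+\ell^{-1/5}$ when $m=\ell$. Each step preserves the parity of the degree sum, and $\ell\ge K$. This proves (i).

For (ii), fix $G$ and take a random order. Conditionally on $i\in I_m$, the degree of $i$ in $G[I_m]$ is hypergeometric with mean $(m-1)d_i/(k-1)$. The counts in (6) are also hypergeometric. By the inequality of Hoeffding (1963) for sampling without replacement, each individual inequality in (5) or (6) fails with probability at most $2e^{-2\sqrt m}$. The probability that some level is unbalanced is thus at most
$$
4k^2e^{-2\sqrt{k/R}}\le\frac1{16}.
$$

Now fix an order for which all levels are balanced. Theorem 1 applies at every step. In Algorithm 2 the draws from the laws $\tilde q_m$ are independent, so
$$
EW=\prod_{m=\ell+1}^k\frac{E_{q_m}f_m^2}{E_{q_m}f_m}\le\prod_{m=\ell+1}^k\Big(1+\frac{C_1}m\Big)\le\Big(\frac k\ell\Big)^{C_1}\le R^{C_1}.
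$$
Since $1-\min(1,A/W)\le W/A$, Step 2 of the test returns 0 with probability at most $R^{C_1}/A\le1/16$. Adding the two failure probabilities proves (ii). ∎

*Proof of Theorem 2.* We use induction on $k$, including almost sure termination in the assertion. For $k\le K_0$, the claim follows from the definition and (3). Let $k>K_0$.

*Step 1. The law of a block.* Call $\omega$ balanced if all its levels $\ell,\dots,k$ are balanced. Only such outcomes are returned. Fix a balanced $\omega$, and put $Z=\prod_mE_{q_m}f_m$. By (4), the probability of drawing $\omega$ in Steps 1 and 2 of Algorithm 1 is
$$
\frac1{k!}\prod_{m=\ell+1}^k\tilde q_m(S_m)=\frac1{k!}\,\frac{U(d^{(\ell)})}{Z\,U(d)}.
$$
The auxiliary sets do not affect the path. Given $\omega$, they are independent with laws $q_m$. Let $\tilde E$ denote expectation when their laws are $\tilde q_m$ instead. The density of this second law with respect to the first is $W/Z$. Hence
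$$
E\min(1,W/A)=E\Big\{\frac WA\min(1,A/W)\Big\}=\frac ZA\,\tau(\omega),
$$
where $\tau(\omega)=\tilde E\min(1,A/W)\le1$. Set $\tau(\omega)=0$ for unbalanced $\omega$. The normalizer $Z$ cancels, and for balanced $\omega$,
$$
P\{\mathsf{Block}(d)\text{ returns }\omega\}=\frac{\tau(\omega)}{k!}\,\frac{U(d^{(\ell)})}{A\,U(d)}. \tag{B.7}
$$

*Step 2. The first amplification is valid.* Fix the order. A graph in $\mathcal G(d)$ corresponds to exactly one choice of $(S_k,\dots,S_{\ell+1})$ together with one graph in $\mathcal G(d^{(\ell)})$. The sum of $g(d^{(\ell)})$ over balanced choices is therefore at most $g(d)$. By (3) and Lemma 6(i), the sum of (B.7) over $\omega$ is at most
$$
\frac{\kappa\,g(d)}{A\,U(d)}\le\frac{\kappa^2}{A}.
$$
Lemma 5 thus applies with $\Gamma=A/(4\kappa^2)$. Step 1 of $\mathsf{Round}(d)$ returns each balanced $\omega$ with probability
$$
\frac{\tau(\omega)}{k!}\,\frac{U(d^{(\ell)})}{4\kappa^2U(d)}.
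$$

*Step 3. The law of a round.* By Lemma 6(i), $d^{(\ell)}$ is admissible. By induction, the recursive call returns each of its realizations with probability $1/\{4\kappa U(d^{(\ell)})\}$.

For $G\in\mathcal G(d)$ and an order $o$, let $\omega(G,o)$ be the corresponding block. Algorithm 2 was defined so that
$$
\theta(G)=\frac1{k!}\sum_o\tau(\omega(G,o)).
$$
Summing over orders, we see that Steps 1 and 2 of $\mathsf{Round}(d)$ produce $G$ with probability $\theta(G)/\{16\kappa^3U(d)\}$. Step 3 can be implemented by Lemmas 5(iii) and 6(ii). Therefore
$$
P\{\mathsf{Round}(d)\text{ returns }G\}=\frac1{32\kappa^3U(d)}.
$$

*Step 4. The second amplification.* By (3), the success probability of a round, multiplied by $8\kappa^2$, is $g(d)/\{4\kappa U(d)\}\le1/4$. Lemma 5 applies again and gives (8). Every subroutine terminates almost surely. The lower bound in (3) shows that $\mathsf{Sample}(d)$ succeeds with probability at least $1/(4\kappa^2)$. ∎

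### B.3 Proof of Theorem 3

We need two lemmas on computation. In this subsection, $\mathrm{poly}$ denotes a polynomial of absolute degree whose coefficients may depend on $b$.

**Lemma 7.** *Let $y$ be a $(b+3)$-tame integer vector of length $m\ge K$. Then $\beta(y)$ and $\log U(y)$ can be computed to absolute error $2^{-t}$ in $m\,\mathrm{poly}(t+\log m)$ operations.*

*Proof.* Put $B=b+3$. The functions $\psi$, $\phi$ and $\phi'$ are analytic in the strip $|\mathrm{Im}\,z|<\pi$. For any precision $t'$, Chebyshev interpolation approximates each of them on $[-2B,2B]$ within $2^{-t'}$ by a polynomial of degree $O(t')$. Its coefficients have size $2^{O(t')}$ and can be computed in $\mathrm{poly}(t')$ time.

Expand these polynomials at $\beta_i+\beta_j$ by the binomial theorem. Every sum over $j$ then reduces to the $O(t')$ power sums $\sum_j\beta_j^r$, after which the term $j=i$ is subtracted. Taking $t'=t+O(\log m)$ shows that, at any $\beta\in[-B,B]^m$, all $F_i(\beta)$, all $v_i(\beta)$ and the objective in (2) can be evaluated together in $m\,\mathrm{poly}(t+\log m)$ operations.

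To solve (1), start from zero and iterate
$$
\beta\mapsto\Pi\big[\beta-\{F(\beta)-y\}/m\big],
$$
where $\Pi$ is the Euclidean projection onto $[-B,B]^m$. By Lemma 1(i), this map is a contraction of the cube with factor $1-c$. Its fixed point is $\beta(y)$. Thus $O(t+\log m)$ iterations suffice, even when each is computed with error $2^{-t}m^{-C}$. The expressions in (2) have derivatives bounded by a polynomial in $m$, so a further $O(\log m)$ bits give $\log U(y)$ to the required accuracy. ∎

**Lemma 8.** *In the setting of Theorem 1, $\log f(S)$ can be computed to absolute error $2^{-t}$ in $m\,\mathrm{poly}(t+\log m)$ operations. Exact draws from $q$ and from $\tilde q$ have expected cost $m\,\mathrm{poly}(\log m)$.*

*Proof.* Arrange the indices of $J$ as the leaves of a balanced binary tree. For a node $D$, identified with its set of leaves, put
$$
P_D(r)=P\Big(\sum_{j\in D}X_j=r\Big).
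$$
This distribution is the convolution of the distributions at the two children of $D$. Using Lemma 7 and fast polynomial multiplication, all these numbers can be computed to absolute error $2^{-t}$ in $m\,\mathrm{poly}(t+\log m)$ operations. Indeed, convolution with a probability vector does not increase an $\ell_1$ error, so $O(\log m)$ extra bits absorb the rounding.

By Lemma 4, $P_J(y_u)\ge c/\sqrt m$. We can therefore evaluate every term of
$$
\log f(S)=\log U(y^S)-\log U(y)-\log P(X=1_S)+\log P_J(y_u)
$$
within the stated time.

To sample from $q$, assign the value $y_u$ to the root and move down the tree. A value $r$ at a node $D$ with children $D'$ and $D''$ is split as $(r',r-r')$ with probability
$$
P_{D'}(r')P_{D''}(r-r')/P_D(r).
$$
Make each choice by inversion with an independent uniform variable. The values at the leaves then have law $q$.

To carry this out exactly, use precision $t=2,4,8,\dots$, revealing more bits of the same uniform variables, until all choices are certified by the error bounds. Consider the exact process. The probability that a given node $D$ receives the value $r$ is at most $P_D(r)/P_J(y_u)$. Hence the probability that some node receives a value with $P_D(r)<2^{-t/2}$ is at most $Cm^{5/2}2^{-t/2}$. At every other node, the at most $m$ cumulative probabilities are known to within $Cm2^{-t/2}$. The choice there is certified unless the uniform variable lies that close to one of them. Altogether, precision $t$ is insufficient with probability at most $Cm^32^{-t/2}$. Summing the costs over $t$ gives the expected cost $m\,\mathrm{poly}(\log m)$.

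Similarly, a coin of probability $f(S)/C_1$ is flipped exactly by comparing a uniform variable with successively finer approximations. Precision $t$ is insufficient with probability $O(2^{-t})$. By (7), rejection sampling from $\tilde q$ needs at most $2C_1$ proposals on average. ∎

*Proof of Theorem 3.* Inputs with $n<K$ have constant cost. Otherwise, Conditions 1 and 2 imply that $d$ is admissible. By Theorem 2, the first successful call to $\mathsf{Sample}(d)$ returns an exactly uniform graph, and the expected number of calls is at most $4\kappa^2$.

Let $T(k)$ be the largest expected cost of $\mathsf{Sample}$ over admissible inputs of length $k$. For $k\le K_0$, it is bounded by a constant, since the only real-valued coin can be flipped by successive approximation using Lemma 7. Suppose that $k>K_0$.

A call to $\mathsf{Block}$ or $\mathsf{Test}$ has at most $k$ levels. At each level, checking (5) and (6) costs $k\,\mathrm{poly}(\log k)$. By Lemmas 6(i) and 8, the draws have the same expected cost. The number $\log W$ can be computed to error $2^{-t}$ in $k^2\,\mathrm{poly}(t+\log k)$ operations. The final coin is then flipped exactly by successive approximation. Both procedures therefore have expected cost $O(k^2(\log k)^a)$, for an absolute constant $a$, uniformly in their inputs.

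By Lemma 5, a round makes on average at most $C_2A/(4\kappa^2)$ calls to $\mathsf{Block}$ and $2C_2$ calls to $\mathsf{Test}$. It makes at most one recursive call, for which we relabel the remaining vertices by $[\ell]$. The outer amplification uses at most $8C_2\kappa^2$ rounds on average.

In each use of Lemma 5, the calls are independent and identically distributed, and their number is a stopping time. Wald's identity therefore gives
$$
T(k)\le Ck^2(\log k)^a+8C_2\kappa^2\,T(\lceil k/R\rceil).
$$
Here $C$ depends on $A$, but the coefficient of the recursive term does not. Since $\lceil k/R\rceil\le2k/R$ and $R^2\ge64C_2\kappa^2$,
$$
8C_2\kappa^2\,\lceil k/R\rceil^2\le k^2/2.
$$
Induction on $k$ now yields $T(k)=O(k^2(\log k)^a)$, and the theorem follows. ∎
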